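# Reduction to the Dirac operator by rotating a boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The K-homology class of an elliptic pseudodifferential operator $P$ on a closed manifold $X$ is the push-forward of the class of a twisted Dirac operator on the sphere bundle $S(T^*X\oplus\mathbb R)$. We prove this theorem of Baum–Douglas and Baum–van Erp with one explicit path of boundary value problems on the cotangent ball bundle. The path starts at the Dirac operator and ends at the direct sum of $P$ and a trivial cycle. The proof uses no Kasparov product, Thom isomorphism, families index, excision or bordism invariance.

## 1. Introduction

Let $X$ be a closed Riemannian manifold of dimension $n$, not necessarily orientable. Let $P:C^\infty(X,E^0)\to C^\infty(X,E^1)$ be an elliptic classical pseudodifferential operator, with principal symbol $\sigma$ on the cosphere bundle $S^*X$. Its class
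$$[P]\in K_0(X)=KK(C(X),\mathbb C)$$
is represented by any operator of order zero with symbol $\sigma$.

The sphere bundle $\varphi:\Sigma X=S(T^*X\oplus\mathbb R)\to X$ is the union of two copies of the ball bundle $B^*X$. The almost complex structure of $T^*X$ makes $\Sigma X$ a Spin$^c$ manifold, as recalled in §3. Let $E_\sigma$ be the bundle obtained by gluing $E^0$ on the upper half to $E^1$ on the lower half by $\sigma$. Let $D_\sigma$ be the Dirac operator of $\Sigma X$ twisted by $E_\sigma$.

**Theorem.** $[P]=\varphi_*[D_\sigma]$ in $K_0(X)$.

Every class in $K^0(T^*X)$ is represented by such a symbol. So the theorem says exactly that the Baum–Douglas triangle commutes: the map $\mathrm{Op}:K^0(T^*X)\to K_0(X)$ is the clutching map $\sigma\mapsto(\Sigma X,E_\sigma,\varphi)$ followed by $\mu:K_0^{top}(X)\to K_0(X)$.

### Previous proofs

Baum and Douglas [BD] formulated the theorem and noted that it follows from the index theorem for families. Kasparov's index theorem is a version on $T^*X$ that also covers proper group actions. It is proved with Kasparov products in [K1, Theorem 4.2] and again in [K2, §9].

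The simplest proof we know is that of Baum and van Erp [BvE]. It has five ingredients:

1. compactly supported K-homology of noncompact manifolds, operators trivial at infinity, and excision;
2. a family $\alpha$ of pseudodifferential operators whose symbol is a Thom class $\tau$ and whose index is the trivial line bundle, quoted from [AS] and [H2];
3. the identification of $\mathrm{Op}(\tau\#\sigma)$ with the Kasparov product $\alpha\#[P]$;
4. the equality of two Thom isomorphisms $K^0(TX)\to K^0(T(TX))$;
5. bordism invariance, which removes an extra term at the end.

### What is new

The theorem is unchanged, and the contribution is a proof that needs none of these five ingredients. On $B^*X$ we consider, for $0\le\theta\le\pi/2$,
$$T_\theta=A-\cos\theta\,D_h+\sin\theta\,Q.$$
Here $A$ is $d+d^*$ along the fibres, $D_h$ is a horizontal Dirac operator, and $Q$ is a lift of $P$. We impose a local boundary condition that rotates with $\theta$. The proof has three steps.

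- At $\theta=0$ the boundary condition is the clutching rule, so $T_0$ is $D_\sigma$ folded along the equator (§3).
- One a priori estimate shows that $[T_\theta]$ is constant (§4).
- At $\theta=\pi/2$ it is the absolute boundary condition for $d+d^*$. Only the constants contribute, and they give $P$ (§5).

Several ideas are borrowed. The rotation is in the spirit of Atiyah's trick [At], which [BvE] applies to symbols. The de Rham operator of a sphere with its reflection appears in [AS]. Cutting a manifold and imposing a transmission condition is standard; see [BB]. The last step of §5 is the positivity argument used by Connes and Skandalis [CS].

### Background

We use the basic elliptic theory of closed manifolds, the definition of $K_0(X)$ by Fredholm modules [HR], and three standard facts. The symbol of $-i\partial_j$ is $\xi_j$, and $\operatorname{Re}R$ means $(R+R^*)/2$.

**(F1) Unbounded cycles.** Let $C(X)$ act by even operators on a graded Hilbert space $\mathcal H$. A *cycle* is an odd self-adjoint operator $T$ with compact resolvent such that every $f\in C^\infty(X)$ preserves its domain and $[T,f]$ is bounded. Its bounded transform $T(1+T^2)^{-1/2}$ is a Fredholm module [BJ], whose class we write $[T]$. For a path of cycles with common domain $W$ that is norm continuous in $\mathcal B(W,\mathcal H)$, the bounded transform is norm continuous [Le, Proposition 2.2]. So the class is constant along such a path.

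**(F2) Gårding's inequality** [Ta, Chapter II]. Let $R$ be a classical pseudodifferential operator of positive order on a closed manifold, whose principal symbol has positive definite real part. Then $\operatorname{Re}(Rf,f)\ge-C\|f\|^2$. The constant is uniform over compact smooth families of such operators.

**(F3) Recognizing a symbol** [H1]. A continuous operator $R$ on smooth sections is a classical pseudodifferential operator of order one with principal symbol $r$ if and only if it has asymptotic expansions
$$e^{-itf}R(e^{itf}w)\sim t\,r(df)w+w_0+t^{-1}w_1+\cdots\qquad(t\to+\infty).$$
These are required for smooth $w$ and real $f$ with $df\ne0$ on $\operatorname{supp}w$, uniformly for $f$ in compact sets of such functions.

## 2. The path

If $n=0$, both sides of the theorem are $[E^0]-[E^1]$, so let $n\ge1$. Both sides depend only on the homotopy class of $\sigma$, so we may take $\sigma$ unitary. Give the graded bundle $E=E^0\oplus E^1$ an even unitary connection. For $\xi\in T^*X$ put
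$$s(\xi)=|\xi|\begin{pmatrix}0&\sigma(\xi/|\xi|)^*\\ \sigma(\xi/|\xi|)&0\end{pmatrix},\qquad s(0)=0 .$$
Then $s(\xi)$ is odd and self-adjoint, and $s(\xi)^2=|\xi|^2$.

The proof rests on the following inequality. There is $\delta\in(0,\frac14)$ such that
$$t\operatorname{Re}\big(s(v)s(\xi)\big)-v\cdot\xi\ \ge\ -2(1-4\delta)|\xi| \tag{1}$$
for all $x\in X$, all $v,\xi\in T_x^*X$ with $|v|=1$, and all $t\in[0,1]$.

Indeed, by homogeneity we may take $|\xi|=1$. If $v\ne\xi$, the left side is at least $-1-v\cdot\xi>-2$. If $v=\xi$, it equals $t-1>-2$. Compactness gives $\delta$.

### Clifford operators

Let $\Lambda=\Lambda^\bullet\mathbb C^n$, graded by the parity operator $\epsilon$. For $v\in\mathbb R^n$ put
$$c(v)=v\wedge{}-\iota_v,\qquad \hat c(v)=v\wedge{}+\iota_v ,$$
and write $c_j,\hat c_j$ for their values on the standard basis. Then $c(v)$ is skew-adjoint with square $-|v|^2$, and $\hat c(v)$ is self-adjoint with square $|v|^2$.

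On $E\otimes\Lambda$ we use the graded convention: odd operators on forms act with a minus sign on $E^1\otimes\Lambda$. Thus operators taken from two different families among $c$, $\hat c$, $s$ anticommute.

### The fibre

Let $B\subset\mathbb R^n$ be the closed unit ball. The stereographic maps
$$y_\pm(v)=\frac{\big(2v,\ \pm(1-|v|^2)\big)}{1+|v|^2}$$
identify $B$ with the two hemispheres of $S^n$. We give $B$ the resulting metric $\rho^{-2}|dv|^2$ and its volume, where $\rho=(1+|v|^2)/2$. Note that $\rho\ge|v|$, and $\rho=1$ on $\partial B$.

Using the orthonormal coframe $dv_j/\rho$, we regard forms on $B$ as functions $B\to\Lambda$. Then
$$A:=d+d^*=\rho\sum_jc_j\partial_j+(\text{order }0).$$

The $H^1$ forms satisfying the *absolute condition* $\iota_v\omega=0$ on $\partial B$ are exactly the restrictions of the $H^1$ forms on $S^n$ that are invariant under reflection in the equator. Hodge theory on $S^n$ therefore shows that, on this domain, $A$ is self-adjoint with compact resolvent and smooth eigenforms. Its kernel consists of the constant functions, because the reflection reverses the volume form. On the same domain, the Weitzenböck formula on $S^n$ gives
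$$\|A\omega\|^2=\sum_j\|\rho\,\partial_j\omega\|^2+O\big(\|\omega\|_{H^1}\|\omega\|\big). \tag{2}$$

### The base

Let $M$ be the orthonormal frame bundle of $T^*X$. It is a closed manifold, and
$$B^*X=(M\times B)/O(n).$$
Working on $M\times B$ lets us treat $v\in B$ as a parameter. We pull $E$ and its connection back to $M$, where $s(v)$ makes sense for $v\in\mathbb R^n$.

Let $Y_1,\dots,Y_n$ be the standard horizontal vector fields of the Levi-Civita connection. For $j<k$, let $Z_{jk}$ be $\sqrt\delta$ times the vertical field that generates rotation in the $(j,k)$-plane. Declare all these fields orthonormal. This metric on $M$ is $O(n)$-invariant, and the $Y_j$ are divergence free. Write a covector on $M$ as $(\xi,\zeta)$, its values on the $Y_j$ and on the $Z_{jk}$.

Choose a smooth invariant function $\chi(\xi,\zeta)\in[0,1]$, homogeneous of degree zero, that equals $1$ for $|\xi|\ge|\zeta|$ and $0$ for $|\xi|\le|\zeta|/2$. We use two formally self-adjoint operators of order one on $M$:

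- $D_h=-i\sum_j\hat c_j\nabla_{Y_j}$, which has symbol $\hat c(\xi)$.
- An odd classical pseudodifferential operator $Q$ on $E$ with symbol $\chi\,s(\xi)$. By averaging, we take $Q$ to be $O(n)$-invariant.

### The boundary value problems

Let $\mathcal H$ and $\mathcal H^1$ be the spaces of $O(n)$-invariant $L^2$ and $H^1$ sections of $E\otimes\Lambda$ over $M\times B$. They are the corresponding spaces of sections of $E\otimes\Lambda^\bullet T^*_{\mathbb C}X$ over $B^*X$. The algebra $C(X)$ acts on $\mathcal H$ by multiplication. For $0\le\theta\le\pi/2$ put
$$J_\theta=\sin\theta\,Q-\cos\theta\,D_h,\qquad u_\theta(v)=\cos\theta\,s(v)+\sin\theta\,\hat c(v).$$
The path is
$$\boxed{\ T_\theta=A+J_\theta\quad\text{on}\quad W_\theta=\{\psi\in\mathcal H^1:\ c(v)\psi=u_\theta(v)\psi\ \text{ for }|v|=1\}.\ }$$

The domains differ only by a gauge transformation. Choose a smooth real function $\beta$ that vanishes near $0$ and has $\beta(1)=1$. Put
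$$K=\beta(|v|)\,\hat c(v)s(v),\qquad U_\theta=e^{\theta K/2}.$$
Then $U_\theta$ is a smooth, even, unitary bundle map that commutes with every $c_j$. For $|v|=1$ we have $K^2=-1$ and $Ks(v)=-s(v)K=\hat c(v)$. Hence $U_\theta\, s(v)\,U_\theta^{-1}=u_\theta(v)$ there, and
$$W_\theta=U_\theta W_0. \tag{3}$$

## 3. The path starts at the Dirac operator

**Proposition 1.** *$T_0$ is a cycle, and $[T_0]=\varphi_*[D_\sigma]$.*

*Proof.* We write the spinor bundle $\mathbb S$ of $\Sigma X$ in stereographic coordinates.

The spinor bundle of $T^*X$ is the pull-back of $\Lambda^\bullet T^*_{\mathbb C}X$. A tangent vector with horizontal part $\xi$ and vertical part $\eta$ acts on it by
$$\gamma(\xi,\eta)=ic(\eta)-\hat c(\xi).$$
Up to conjugation by $i^{\deg}$, this is exterior multiplication by $\eta+i\xi$ plus its adjoint, which is the convention of [BvE]. Extend $\gamma$ to $T^*X\times\mathbb R$ by letting the extra unit vector act as $\epsilon$. Then $\mathbb S$ is the restriction of this Clifford module to the hypersurface $\Sigma X$. At a point $y$ it is graded by $\gamma(y)$, the action of the outward normal.

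The vertical unit vector $m_\pm=(v,\pm1)/\sqrt{1+|v|^2}$ bisects $y_\pm(v)$ and the pole $(0,\pm1)$. Reflection in $m_\pm^\perp$ carries $(\eta,0)$ to $\rho\,dy_\pm(\eta)$. Conjugation by $g_\pm=\gamma(m_\pm)$ acts on vectors as minus this reflection. It therefore turns the grading $\gamma(y_\pm)$ into $\pm\epsilon$. It also turns the action of the tangent vector $(\xi,\rho\,dy_\pm(\eta))$ into $-\gamma(\xi,\eta)$.

To a section $\Psi$ of $E_\sigma\otimes\mathbb S$ associate the pair
$$\psi^0=\epsilon\,g_+\,(\Psi\circ y_+),\qquad \psi^1=-i\,g_-\,(\Psi\circ y_-),$$
where $\epsilon$ and $g_\pm$ act on the spinor factor alone. After normalizing the volume of $M$, this is an even, $C(X)$-linear unitary
$$L^2(\Sigma X,E_\sigma\otimes\mathbb S)\cong\mathcal H .$$
It turns the symbol of $D_\sigma$ into $\gamma(\xi,\eta)$ on $E^0\otimes\Lambda$ and $-\gamma(\xi,\eta)$ on $E^1\otimes\Lambda$. This is the symbol of $T_0=A-D_h$.

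A section is $H^1$ on $\Sigma X$ exactly when it is $H^1$ on both halves and its two traces agree. For $|v|=1$ we have $g_-g_+=ic(v)\epsilon$, so agreement means
$$\psi^1=\big(\sigma(v)\otimes c(v)\big)\psi^0 .$$
In the graded convention this reads $c(v)\psi=s(v)\psi$. Thus the domain of $D_\sigma$ becomes $W_0$.

On this domain, $T_0$ and $D_\sigma$ are formally self-adjoint first-order differential operators with the same symbol. They differ by a bounded odd self-adjoint operator. So $T_0$ is a cycle, and (F1) applies to the straight line between them. ∎

Smooth sections are dense in $H^1(\Sigma X)$, and hence in $W_0$. By (3), they are dense in every $W_\theta$.

## 4. The class is constant along the path

Write $(\cdot,\cdot)$ for the inner product of $L^2(M)$, so that $(\psi,\psi')$ is a function of $v\in B$. Let $L=(1+\nabla^*\nabla)^{1/2}$ on $M$, with symbol $\ell=(|\xi|^2+|\zeta|^2)^{1/2}$. The norm of $\mathcal H^1$ can be taken to be
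$$\|\psi\|_1^2=a^2+b^2,\qquad\text{where}\quad a^2=\sum_j\|\rho\,\partial_j\psi\|^2,\quad b=\|L\psi\|.$$

**Lemma.** *For each $\theta$ there is $C$ such that $\|\psi\|_1\le C(\|T_\theta\psi\|+\|\psi\|)$ for all $\psi\in W_\theta$.*

*Proof.* We may assume that $\psi$ is smooth. Drop the subscript $\theta$. Write $\approx$, $\succeq$, $\preceq$ for relations that hold up to an error $O(\|\psi\|_1\|\psi\|)$. We estimate the three terms of
$$\|T\psi\|^2=\|A\psi\|^2+\|J\psi\|^2+2\operatorname{Re}\int_B(A\psi,J\psi).$$

*First term.* The boundary condition at $\pi/2$ is $c(v)\psi=\hat c(v)\psi$, which is the absolute condition $\iota_v\psi=0$. By (3), formula (2) applies to $U_{\pi/2-\theta}\psi$ at each point of $M$. The unitary $U_{\pi/2-\theta}$ commutes with the $c_j$, so it commutes with $A$ and with $\partial_j$ up to bounded operators. Hence
$$\|A\psi\|^2\approx a^2. \tag{4}$$

*Second term.* The symbol of $J$ is $p=\chi\sin\theta\,s(\xi)-\cos\theta\,\hat c(\xi)$. By the choice of $\chi$,
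$$p^2=(\chi^2\sin^2\theta+\cos^2\theta)|\xi|^2\ge|\xi|^2-|\zeta|^2 .$$
Thus $p^2+2|\zeta|^2>(1-\delta)\ell^2$, and (F2) on $M$ gives
$$\|J\psi\|^2+2\sum_{j<k}\|\nabla_{Z_{jk}}\psi\|^2\succeq(1-\delta)b^2 .$$
Since $\psi$ is $O(n)$-invariant,
$$\nabla_{Z_{jk}}\psi=\pm\sqrt\delta\,(v_j\partial_k-v_k\partial_j)\psi+O(|\psi|).$$
Lagrange's identity and $|v|\le\rho$ now give $\sum\|\nabla_{Z_{jk}}\psi\|^2\preceq\delta a^2$. Therefore
$$\|J\psi\|^2\succeq(1-\delta)b^2-2\delta a^2. \tag{5}$$

*Third term.* The operator $J$ is formally self-adjoint on $M$, is independent of $v$, and anticommutes with $c_j$. Hence
$$2\operatorname{Re}(c_j\partial_j\psi,J\psi)=\partial_j(c_j\psi,J\psi).$$
Apply the divergence theorem on $B$. Derivatives of the weight $\rho$ contribute only error terms, and $\rho=1$ on $\partial B$. With the boundary condition we get
$$2\operatorname{Re}\int_B(A\psi,J\psi)\approx\int_{\partial B}(c(v)\psi,J\psi)=\operatorname{Re}\int_{\partial B}(u(v)J\psi,\psi).$$
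For $|v|=1$, inequality (1) and $0\le\sin\theta\cos\theta\le\frac12$ give
$$\operatorname{Re}\big(u(v)p\big)=\sin\theta\cos\theta\,\Big(\chi\operatorname{Re}\big(s(v)s(\xi)\big)-v\cdot\xi\Big)\ge-(1-4\delta)|\xi|>-(1-3\delta)\ell .$$
By (F2) on $M$, uniformly in $v\in\partial B$,
$$\operatorname{Re}(u(v)J\psi,\psi)\ge-(1-3\delta)(L\psi,\psi)-C(\psi,\psi).$$
Next apply the divergence theorem to the vector fields $(\psi,\psi)v$ and $(L\psi,\psi)v$. The first gives $\int_{\partial B}(\psi,\psi)\approx0$. The second, with $|v|\le\rho$, gives
$$\int_{\partial B}(L\psi,\psi)\approx2\operatorname{Re}\int_B\Big(L\psi,\sum_jv_j\partial_j\psi\Big)\le2ab\le a^2+b^2 .$$
Consequently
$$2\operatorname{Re}\int_B(A\psi,J\psi)\succeq-(1-3\delta)(a^2+b^2). \tag{6}$$

Adding (4), (5) and (6) gives $\|T\psi\|^2\succeq\delta a^2+2\delta b^2$. So
$$\delta\|\psi\|_1^2\le\|T\psi\|^2+C\|\psi\|_1\|\psi\|,$$
and the lemma follows. ∎

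**Proposition 2.** *Every $T_\theta$ is a cycle, and $[T_\theta]=[T_0]$.*

*Proof.* For $\psi,\psi'\in W_\theta$, the boundary term in Green's formula for $T_\theta$ is $\int_{\partial B}(c(v)\psi,\psi')$. It vanishes, because on $\partial B$
$$(c(v)\psi,\psi')=(u_\theta\psi,\psi')=(\psi,u_\theta\psi')=(\psi,c(v)\psi')=-(c(v)\psi,\psi').$$
So $T'_\theta=U_\theta^{-1}T_\theta U_\theta:W_0\to\mathcal H$ is a norm continuous path of symmetric operators.

By symmetry and the lemma, the operators $T'_\theta\pm i:W_0\to\mathcal H$ are injective with closed range. Their semi-Fredholm indices are constant in $\theta$, and they vanish at $\theta=0$ by Proposition 1. Hence $T'_\theta\pm i$ are surjective, and $T_\theta$ is self-adjoint.

The resolvent is compact by Rellich's theorem. A function $f\in C^\infty(X)$ preserves $W_\theta$ and commutes with $A$ and $U_\theta$. The commutator $[J_\theta,f]$ has order zero on $M$, so it is bounded. Thus $T'_\theta$ is a path of cycles with common domain, and (F1) applies. ∎

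## 5. The path ends at $P$

**Proposition 3.** $[T_{\pi/2}]=[P]$.

*Proof.* Here $T=T_{\pi/2}=A+Q$, with the absolute boundary condition. The variables separate: $A$ acts on $B$, $Q$ acts on $M$, and they anticommute.

Decompose $\mathcal H=\bigoplus_{\lambda\ge0}\mathcal H_\lambda$ according to the eigenvalues $\lambda$ of $|A|$. The eigenspaces on $B$ are graded, finite dimensional and $O(n)$-invariant, and they consist of smooth forms satisfying the boundary condition. So the projections onto the $\mathcal H_\lambda$ preserve $W_{\pi/2}$ and commute with $T$ and with $C(X)$.

*The summand $\mathcal H_0$.* The kernel of $A$ consists of the constants. Hence $\mathcal H_0=L^2(M,E)^{O(n)}=L^2(X,E)$, and $T$ acts there as the restriction of $Q$.

Apply (F3) for $Q$ to a function $f$ and a section $w$ pulled back from $X$. The covector $df$ has $\zeta=0$, where $\chi=1$. By (F3) on $X$, the restriction of $Q$ is a first-order pseudodifferential operator with symbol $s$. Its class is therefore $[P]$.

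*The summand $\mathcal H_0^\perp$.* Here $G=A|A|^{-1}$ is an odd self-adjoint involution that commutes with $C(X)$. It is a degenerate Fredholm module, so its class is zero.

Let $F=T(1+T^2)^{-1/2}$. On $\mathcal H_\lambda$ we have $T=\lambda G+Q$. Thus $T^2=\lambda^2+Q^2$ commutes with $G$, and
$$FG+GF=2\lambda(1+T^2)^{-1/2}\ge0 .$$
Moreover $F$ is invertible on $\mathcal H_0^\perp$, since the nonzero $\lambda$ are bounded away from $0$. For $0\le t\le\pi/2$, the operator $F_t=\cos t\,F+\sin t\,G$ therefore satisfies
$$F_t^2\ge\cos^2t\,F^2+\sin^2t$$
and is invertible. It commutes with $C(X)$ modulo compact operators. So $F_t|F_t|^{-1}$ is an operator homotopy from a compact perturbation of $F$ to $G$, and this summand has class zero. ∎

**Proof of the theorem.** By Propositions 1, 2 and 3,
$$\varphi_*[D_\sigma]=[T_0]=[T_{\pi/2}]=[P].\qquad∎$$

**Remark.** Suppose that a compact Lie group acts on $X$, $E^0$ and $E^1$ and commutes with $P$. Choose the metrics and the connection invariant, and average $Q$ over this group too. Every operator above is then equivariant, so the same proof gives the theorem in equivariant K-homology.

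## References

[At] M. F. Atiyah, *Bott periodicity and the index of elliptic operators*, Quart. J. Math. Oxford (2) 19 (1968), 113–140.

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators I*, Ann. of Math. 87 (1968), 484–530.

[BJ] S. Baaj and P. Julg, *Théorie bivariante de Kasparov et opérateurs non bornés dans les C\*-modules hilbertiens*, C. R. Acad. Sci. Paris Sér. I 296 (1983), 875–878.

[BB] C. Bär and W. Ballmann, *Boundary value problems for elliptic differential operators of first order*, Surveys in Differential Geometry 17 (2012), 1–78; arXiv:1101.1196.

[BD] P. Baum and R. G. Douglas, *K homology and index theory*, Proc. Sympos. Pure Math. 38, Part 1, Amer. Math. Soc., 1982, 117–173.

[BvE] P. F. Baum and E. van Erp, *K-homology and Fredholm operators II: Elliptic operators*, arXiv:1604.03535 (2016).

[CS] A. Connes and G. Skandalis, *The longitudinal index theorem for foliations*, Publ. Res. Inst. Math. Sci. 20 (1984), 1139–1183.

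[HR] N. Higson and J. Roe, *Analytic K-Homology*, Oxford University Press, 2000.

[H1] L. Hörmander, *Pseudo-differential operators*, Comm. Pure Appl. Math. 18 (1965), 501–517.

[H2] L. Hörmander, *On the index of pseudodifferential operators*, in Elliptische Differentialgleichungen II, Akademie-Verlag, 1971, 127–146.

[K1] G. Kasparov, *Elliptic and transversally elliptic index theory from the viewpoint of KK-theory*, J. Noncommut. Geom. 10 (2016), 1303–1378.

[K2] G. Kasparov, *K-theory and index theory on manifolds with a proper Lie group action*, arXiv:2210.02332.

[Le] M. Lesch, *The uniqueness of the spectral flow on spaces of unbounded self-adjoint Fredholm operators*, Contemp. Math. 366 (2005), 193–224; arXiv:math/0401411.

[Ta] M. E. Taylor, *Pseudodifferential Operators*, Princeton University Press, 1981.
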